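\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\PRS}{\mathsf{PRS}}
\newcommand{\Beta}{\mathsf{Beta}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\HJ}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Large $\beta$-ranks via counting Cohen reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two theories can be compared by asking whether each $\beta$-model of one encodes a $\beta$-model of the other. Jeon, Lutz, Pakhomov, and Walsh showed that the resulting ranks have supremum $\omega_1$. Their proof codes a real into the constructibility degrees by iterated perfect set forcing. We give an elementary proof, which codes a real as the proportion of a sequence of Cohen reals that is present in a model. We also give a short proof of their theorem that the ranks of finitely axiomatized theories have supremum $\delta^1_2$.
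\end{abstract}

\maketitle

\section{Introduction}

A strong theory often shows its strength by producing well-behaved models of weaker ones. Jeon, Lutz, Pakhomov, and Walsh \cite{JLPW} used this observation to assign ordinal ranks to theories of second-order arithmetic, with no restriction on the complexity of their axioms. We recall their definitions, identifying an $\omega$-model with its collection of sets.

\begin{definition}
A \emph{$\beta$-model} is an $\omega$-model $M$ that satisfies exactly the true $\Sigma^1_1$ sentences with parameters in $M$. A set $C\subseteq\omega$ \emph{codes} the $\omega$-model whose sets are the columns $C_0,C_1,\dots$ of $C$.
\end{definition}

\begin{definition}
Let $S$ and $T$ be extensions of $\ATR_0$ that have $\beta$-models. Write $S<_\beta T$ if each $\beta$-model of $T$ contains a code of a $\beta$-model of $S$. The \emph{$\beta$-rank} of $T$ is $|T|_\beta=\sup\{|S|_\beta+1\mid S<_\beta T\}$.
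\end{definition}

The ranks exist because $<_\beta$ is well-founded. This goes back to work of Mummert and Simpson \cite{MS} and of Lutz and Walsh \cite{LW}, and we reprove it below. Our aim is to simplify the proofs of the two main theorems of \cite{JLPW}.

\begin{theorem}\label{thm:main}
The $\beta$-ranks of extensions of $\ATR_0$ are countable, and their supremum is $\omega_1$.
\end{theorem}

\begin{theorem}\label{thm:effective}
The $\beta$-ranks of finitely axiomatized extensions of $\ATR_0$ have supremum $\delta^1_2$, the supremum of the lengths of the $\Delta^1_2$ well-orders of $\omega$. The same holds for recursive axiom sets and for axiom sets that are $\Sigma^1_2$ singletons.
\end{theorem}

The difficulty in Theorem \ref{thm:main} is to find, for a given real $X$, a theory that has $\beta$-models and forces them all to contain $X$. In \cite[\S5]{JLPW}, $X$ is written into the constructibility degrees of a generic extension of $L[X]$, using Groszek's analysis of iterated perfect set forcing \cite{Groszek}. Shoenfield absoluteness then yields a model in $V$, and a bi-interpretation carries the result from set theory to arithmetic. We replace all of this with a direct proof of the following.

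\begin{theorem}\label{thm:coding}
There is a formula $\psi(n)$ of second-order arithmetic, without parameters, such that every $X\subseteq\omega$ belongs to a $\beta$-model $M$ of $\PCA$ with $X=\{n\mid M\vDash\psi(n)\}$.
\end{theorem}

Here is the idea. From any of its sets, a model closed under the hyperjump can define a sequence of Cohen reals, whose terms it need not contain. Regard $X$ as a number $p\in(0,1)$, and put into the model a proportion $p$ of the Cohen reals defined from $X$. An averaging argument lets us choose them so that no other parameter achieves a larger proportion, except for a trivial reason. The model then defines $p$ as a maximum over all parameters. The only forcing needed consists of two classical lemmas on Cohen reals, and we prove both.

Several ingredients come from earlier work. The reduction of Theorem \ref{thm:main} to the coding of a real is from \cite{JLPW}. So are the ideas of bounding ranks above by heights of models and below by towers of models, although our proof of Theorem \ref{thm:effective} avoids the stable ordinals and least-height definitions used there. Freire and Williams \cite{FW} use a canonical Cohen generic, definable over a minimal model, to study tightness of theories. Storing information by adding some generic objects and withholding others is an old device; compare \cite{JS}. The step we believe to be new is the use of density to remove the parameter.

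Our models satisfy $\PCA$ but not full comprehension. Thus we do not recover the auxiliary result \cite[Theorem 5.5]{JLPW} on coding over full second-order arithmetic, which neither main theorem requires.

\section{Preliminaries}

We use the following standard facts. An elementary submodel of a $\beta$-model is a $\beta$-model, so a theory with a $\beta$-model has a countable one. The relation ``$C$ codes a $\beta$-model of the set of sentences $U$'' is $\Pi^1_1$. The theory $\ATR_0$ is finitely axiomatizable and follows from $\PCA$.

A \emph{hyperjump ideal} is a nonempty family of subsets of $\omega$ closed under join, Turing reducibility, and the hyperjump $Y\mapsto\HJ^Y$. By the Kleene basis theorem, every hyperjump ideal is a $\beta$-model of $\PCA$ \cite[\S VII.1]{Simpson}. Write $Y^{[k]}$ for the $k$th iterated hyperjump of $Y$. The least hyperjump ideal containing $Y$ is
\[
\cH(Y)=\{Z\mid Z\le_T Y^{[k]}\text{ for some }k<\omega\}.
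\]
We also use a theorem of Spector \cite{Spector}: the least fixed point of a positive induction arithmetical in $W$ is $\Pi^1_1$ in $W$, and every earlier stage of the induction is hyperarithmetical in $W$.

A \emph{condition} is a finite partial function from $\omega\times\omega$ to $2$. The letters $\sigma,\tau,\rho$ denote conditions.

\begin{definition}
Let $N$ be a hyperjump ideal. A function $G\colon\omega\times\omega\to2$ is \emph{generic over $N$} if, for every set $D\in N$ of conditions, some $\sigma\subseteq G$ lies in $D$ or has no extension in $D$. Let $G_n=\{i\mid G(n,i)=1\}$, and let $G_F$ and $\sigma_F$ denote restrictions to $F\times\omega$. For $A\subseteq\omega$, put
\[
N_A=\{Z\mid Z\le_T W\oplus G_F\text{ for some }W\in N\text{ and some finite }F\subseteq A\}.
\]
\end{definition}

Fix such $N$ and $G$ for the rest of this section. If $D\in N$ is dense above some $\sigma\subseteq G$, then $G$ extends a member of $D$. The first lemma comes from the forcing theory of Feferman \cite{Feferman} and Thomason \cite{Thomason}.

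\begin{lemma}\label{lem:ideal}
Each $N_A$ is a hyperjump ideal.
\end{lemma}
\begin{proof}
It suffices to show that $\HJ^{W\oplus G_F}\in N_F$ for $W\in N$ and finite $F$. We use only conditions on $F\times\omega$, for which $G_F$ is generic. By Kleene's normal form, there is a $W$-recursive set $R$ of pairs $(\sigma,t)$ with $t\in\omega^{<\omega}$, closed under extension in both coordinates, such that $e\in\HJ^{W\oplus G_F}$ iff $\langle e\rangle$ is barred. Here $t$ is \emph{barred} if every $f\in\omega^\omega$ extending $t$ has an initial segment $u$ with $(\sigma,u)\in R$ for some $\sigma\subseteq G_F$.

Let $B$ be the least superset of $R$ such that
\[
\bigl[\forall i\ \forall\tau\supseteq\sigma\ \exists\rho\supseteq\tau\ (\rho,t^\frown i)\in B\bigr]\implies(\sigma,t)\in B.
\]
It is closed under extension in the first coordinate. By Spector's theorem, $B$ and each of its stages lie in $N$. Call $t$ \emph{forced} if $(\sigma,t)\in B$ for some $\sigma\subseteq G_F$. The oracle $B'\oplus G_F$ decides this: search for $\sigma\subseteq G_F$ that lies in $\{\tau\mid(\tau,t)\in B\}$ or has no extension in that set. So it is enough to show that $t$ is forced iff it is barred.

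Suppose $(\sigma,t)\in B$ with $\sigma\subseteq G_F$, and argue by induction on the stage at which this pair enters $B$. If it is in $R$, then $t$ is barred. Otherwise, for each $i$, the $\rho$ for which $(\rho,t^\frown i)$ entered earlier form a set in $N$ that is dense above $\sigma$. By genericity and induction each $t^\frown i$ is barred, and hence so is $t$.

Suppose $t$ is not forced. Then some $\sigma\subseteq G_F$ has no extension $\tau$ with $(\tau,t)\in B$. Hence the $\tau$ satisfying $\exists i\,\forall\rho\supseteq\tau\,(\rho,t^\frown i)\notin B$ are dense above $\sigma$. One of them is contained in $G_F$, so some $t^\frown i$ is not forced. Repeating this gives an $f$ extending $t$ with arbitrarily long unforced initial segments. As $R\subseteq B$, this $f$ shows that $t$ is not barred.
\end{proof}

The second lemma is the usual consequence of mutual genericity. Its proof follows the method of Kleene and Post \cite{KP}.

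\begin{lemma}\label{lem:support}
For each $Z\subseteq\omega$ there is a set $\supp(Z)\subseteq\omega$ such that, for all $A\subsetneq\omega$,
\[
Z\in N_A\iff\supp(Z)\subseteq A.
\]
Moreover, $\supp(G_n)=\{n\}$.
\end{lemma}
\begin{proof}
We first show that $N_E\cap N_F\subseteq N_{E\cap F}$ for finite $E,F$. Suppose $Z=\Phi(W,G_E)=\Psi(W,G_F)$, where $W\in N$ and $\Phi,\Psi$ are Turing functionals. By genericity, some $\sigma\subseteq G$ has no extension $\tau$ for which $\Phi(W,\tau_E)$ and $\Psi(W,\tau_F)$ converge to different values on some input. To compute $Z(x)$ from $W\oplus G_{E\cap F}$, search for $\tau\supseteq\sigma$ compatible with $G_{E\cap F}$ such that $\Phi(W,\tau_E)(x)$ converges. A large enough part of $G$ qualifies, so the search ends. The value found is $Z(x)$, because $\sigma\cup\tau_E$ is compatible with $G_F$ and so has an extension on which $\Psi$ returns $Z(x)$.

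Thus each $Z\in N_\omega$ lies in $N_F$ for a least finite set $F$, which we take as $\supp(Z)$. For $Z\notin N_\omega$, take $\supp(Z)=\omega$. Finally, $G_n\in N_{\{n\}}$, while $G_n\notin N=N_\varnothing$ by genericity.
\end{proof}

\section{Every rank is countable}

For a $\beta$-model $M$, let $o(M)$ be the supremum of the lengths of the well-orders in $M$.

\begin{lemma}\label{lem:height}
If $C$ codes a $\beta$-model $N$, then some well-order arithmetical in $C$ has length greater than $o(N)$.
\end{lemma}
\begin{proof}
A linear order $C_i$ is a well-order iff no $C_j$ is a descending sequence in it. This condition is arithmetical in $C$. Concatenate these well-orders in order of their indices and add a last point.
\end{proof}

\begin{proposition}\label{prop:upper}
The relation $<_\beta$ is well-founded, and $|T|_\beta\le o(M)$ for every $\beta$-model $M$ of $T$. In particular, $|T|_\beta<\omega_1$.
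\end{proposition}
\begin{proof}
Let $h(T)$ be the least value of $o(M)$ for a $\beta$-model $M$ of $T$. Such models are closed under arithmetical definability, so $S<_\beta T$ implies $h(S)<h(T)$ by Lemma \ref{lem:height}. Hence $<_\beta$ is well-founded and $|T|_\beta\le h(T)$. For the last assertion, take $M$ countable.
\end{proof}

\section{Ranks are unbounded in \texorpdfstring{$\omega_1$}{omega 1}}

We begin with the reduction to Theorem \ref{thm:coding}, following the argument for \cite[Theorem 5.1]{JLPW}.

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:coding}]
The ranks are countable by Proposition \ref{prop:upper}. If they were bounded below $\omega_1$, we could list theories $S_0,S_1,\dots$ realizing every rank. Let $X$ be the join of codes of $\beta$-models of the $S_i$, and put
\[
T_X=\ATR_0+\exists Z\,\forall n\,(n\in Z\leftrightarrow\psi(n))+\{\psi(\underline n)\mid n\in X\}+\{\lnot\psi(\underline n)\mid n\notin X\}.
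\]
By Theorem \ref{thm:coding}, $T_X$ has a $\beta$-model. Every $\beta$-model of $T_X$ contains $X$, and hence contains each of the codes. So $S_i<_\beta T_X$ for all $i$, and the rank of $T_X$ is missing from the list.
\end{proof}

The coding rests on a combinatorial lemma. Divide $\omega$ into consecutive blocks $I_1,I_2,\dots$ with $|I_k|=k$, and define the \emph{density} of $A\subseteq\omega$ by
\[
d(A)=\liminf_{k\to\infty}\frac{|A\cap I_k|}{k}.
\]

\begin{lemma}\label{lem:density}
Let $0<p<1$, and let $\cE$ be a nonempty countable family of sequences $\langle E_n\mid n<\omega\rangle$ of subsets of $\omega$. There is a set $A$ with $d(A)=p$ such that every sequence in $\cE$ satisfies one of the following:
\begin{enumerate}
\item some finite $F\subseteq A$ includes $E_n$ for infinitely many $n$;
\item $d(\{n\mid E_n\subseteq A\})\le p$.
\end{enumerate}
\end{lemma}
\begin{proof}
List $\cE$ so that each sequence appears infinitely often. We build $A$ block by block, taking exactly $\lfloor pl\rfloor$ points of $I_l$. This ensures $d(A)=p$.

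At stage $s$, let $F$ be the finite set of points taken so far, and let $\langle E_n\rangle$ be the $s$th sequence. If $E_n\subseteq F$ for infinitely many $n$, then (1) holds, and we decide the next block arbitrarily. Otherwise, choose $k>s$ such that $E_n\not\subseteq F$ for all $n\in I_k$. For each $n\in I_k$, place a token on some point of $E_n\setminus F$. Now decide one or more further blocks, until every point carrying a token has been decided. From each new block $I_l$, take the $\lfloor pl\rfloor$ points that carry the fewest tokens.

There are no tokens on $F$, and from each new block we take at most the fraction $p$ of its tokens. So at most $pk$ of the $k$ tokens lie on $A$, and therefore $E_n\subseteq A$ for at most $pk$ of the $n\in I_k$. If a sequence fails (1), this happens for arbitrarily large $k$, which gives (2).
\end{proof}

Next we attach a canonical generic to each real.

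\begin{definition}
Given $Y\subseteq\omega$, let $D_{\langle e,k\rangle}$ be the $e$th set of conditions r.e.\ in $Y^{[k]}$. Let $\sigma_0=\varnothing$. Let $\sigma_{m+1}$ be the extension of $\sigma_m$ in $D_m$ with least code, or $\sigma_m$ if there is none. Put $G^Y=\bigcup_m\sigma_m$.
\end{definition}

By construction, $G^Y$ is generic over $\cH(Y)$.

\begin{lemma}\label{lem:definable}
There are formulas that define the relations $Z\in\cH(Y)$ and $Z=G^Y_n$ correctly in every hyperjump ideal.
\end{lemma}
\begin{proof}
A hyperjump ideal is a $\beta$-model, so it is correct about the relation $V=\HJ^U$. If it contains $Y$, it contains each finite sequence $\langle Y^{[0]},\dots,Y^{[k]}\rangle$. It therefore defines the relation $i\in Y^{[k]}$, in the variables $i,k,Y$, by asserting that there is such a sequence with $i$ in its last term. Both relations in the lemma are defined arithmetically from this one.
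\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coding}]
Let $M$ be a hyperjump ideal. Say that $Y\in M$ is \emph{escaping} if, for each $W\in M$, only finitely many $n$ satisfy $G^Y_n\in\cH(W)$. By Lemma \ref{lem:definable}, there is a single formula $\varphi(q)$, with $q$ ranging over the rationals, that says in every such $M$:
\[
\text{there is an escaping $Y$ with }d(\{n\mid G^Y_n\in M\})>q.
\]
Here $G^Y_n\in M$ is expressed by $\exists Z\,(Z=G^Y_n)$. The inequality is arithmetical in this predicate of $n$, so the displayed set need not belong to $M$. Let $\psi(n)$ say that the $n$th base-$4$ digit of $\sup\{q\mid\varphi(q)\}$ is $2$. This in turn is arithmetical in the predicate $\varphi$.

Given $X$, let $p\in(0,1)$ have $n$th base-$4$ digit $2$ if $n\in X$, and $1$ otherwise. Put $N=\cH(X)$ and $G=G^X$. Apply Lemma \ref{lem:density} to the countably many sequences
\[
\langle\supp(G^Y_n)\mid n<\omega\rangle,\qquad Y\in N_\omega,
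\]
to obtain $A$, and note that $A\ne\omega$. Let $M=N_A$. By Lemma \ref{lem:ideal}, $M$ is a hyperjump ideal containing $X$, and $N_F=\cH(X\oplus G_F)$ for every finite $F$.

The set $X$ is escaping. Indeed, for each $W\in M$ there is a finite $F$ with $\cH(W)\subseteq N_F$, and $G_n\in N_F$ only when $n\in F$. Also $\{n\mid G_n\in M\}=A$, which has density $p$.

Now let $Y\in M$ be any escaping set. For finite $F\subseteq A$, taking $W=X\oplus G_F$ shows that only finitely many $n$ satisfy $\supp(G^Y_n)\subseteq F$. So alternative (1) of Lemma \ref{lem:density} fails, and
\[
d(\{n\mid G^Y_n\in M\})=d(\{n\mid\supp(G^Y_n)\subseteq A\})\le p.
\]
Hence $M\vDash\varphi(q)$ iff $q<p$, and $\psi$ defines $X$ in $M$.
\end{proof}

\section{Ranks of effectively given theories}

This section does not use the coding theorem. The upper bound uses the Novikov--Kond\^o--Addison basis theorem: every nonempty $\Sigma^1_2$ class of reals has a $\Delta^1_2$ member \cite[\S4E]{Moschovakis}.

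\begin{proof}[Proof of Theorem \ref{thm:effective}]
Finite sets are recursive, and recursive sets are $\Sigma^1_2$ singletons. So it suffices to prove the upper bound for singletons and the lower bound for finite axiom sets.

Suppose $T$ has a $\beta$-model and its axiom set is a $\Sigma^1_2$ singleton. The codes of $\beta$-models of $T$ form a nonempty $\Sigma^1_2$ class, so some $\beta$-model $M$ of $T$ has a $\Delta^1_2$ code. Lemma \ref{lem:height} and Proposition \ref{prop:upper} give $|T|_\beta\le o(M)<\delta^1_2$.

For the lower bound, let $\prec$ be a $\Delta^1_2$ well-order of $\omega$, and let $\delta(b,a)$ be a $\Sigma^1_2$ formula defining $b\prec a$. Let $\lambda$ be the true sentence
\[
\forall a\,\forall b\,(a=b\lor\delta(a,b)\lor\delta(b,a)).
\]
A $\Sigma^1_2$ statement that holds in a $\beta$-model is true. So $\delta$ defines a subrelation of $\prec$ in every $\beta$-model, and it defines $\prec$ itself in every $\beta$-model of $\lambda$. The diagonal lemma gives a formula $\theta$ such that, in all $\omega$-models,
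\[
\theta(a)\leftrightarrow\lambda\land\forall b\,\bigl(\delta(b,a)\to\text{some set codes a $\beta$-model of }\ATR_0+\theta(\underline b)\bigr).
\]
Let $T_a$ be the finitely axiomatizable theory $\ATR_0+\theta(\underline a)$.

Every true theory has a countable $\beta$-model. Hence, by induction along $\prec$, every $T_a$ is true and has a $\beta$-model. If $M$ is a $\beta$-model of $T_a$ and $b\prec a$, then $M$ believes that one of its sets codes a $\beta$-model of $T_b$. This is a $\Pi^1_1$ property of that set, so $M$ is right. Thus $b\prec a$ implies $T_b<_\beta T_a$, and $|T_a|_\beta$ is at least the length of $\prec$ below $a$. As $\prec$ and $a$ vary, these lengths take every value below $\delta^1_2$.
\end{proof}

\section{Ranks of set theories}

The main theorems also appear in \cite{JLPW} in versions for set theories. There the ranks are computed among the extensions of a base theory $T_0\supseteq\PRS+\Beta$. This is primitive recursive set theory with infinity, together with the axiom that well-founded relations have collapsing functions. The $\beta$-models are now the well-founded models. After collapsing, $S<_\beta T$ says that every transitive model of $T$ has a transitive model of $S$ as an element. Our proofs cover these versions as well.

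\begin{proposition}
Over any such $T_0$, all ranks are countable. Moreover:
\begin{enumerate}
\item If $T_0$ is Simpson's theory $\ATR_0^\set$, the ranks have supremum $\omega_1$.
\item If $T_0$ is recursive and holds in $H_{\omega_1}$, then Theorem \ref{thm:effective} holds over $T_0$. For the clause on finite axiom sets, assume that $T_0$ is finitely axiomatizable.
\end{enumerate}
\end{proposition}
\begin{proof}
For the upper bounds, replace $o(M)$ by the set-theoretic rank of the transitive model $M$. This decreases along membership, and it is countable when $M$ is. If $T$ is a $\Sigma^1_2$ singleton, the basis theorem gives a transitive model $M$ of $T$ isomorphic to a $\Delta^1_2$ relation on $\omega$. The Kleene--Brouwer order on the finite descending sequences of that relation shows that $M$ has rank below $\delta^1_2$.

For (1), every $\beta$-model of $\ATR_0$ is the set of reals of a transitive model of $\ATR_0^\set$ \cite[\S VII.3]{Simpson}. So $T_X$, formed with $\ATR_0^\set$ in place of $\ATR_0$, has a transitive model, and all its transitive models contain $X$. Given $S_0,S_1,\dots$, let $X$ be the join of relations on $\omega$ isomorphic to transitive models of the $S_i$. By $\Beta$, these models are elements of every transitive model of $T_X$, and we conclude as before.

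For the lower bound in (2), write $\delta$ as a $\Sigma_1$ formula asserting that there are a real and an ordinal ranking of the associated tree. In $\theta$, ask for a transitive model of $T_0+\theta(\underline b)$, which is also a $\Sigma_1$ assertion. Each $\theta(\underline a)$ holds in $H_{\omega_1}$, by induction along $\prec$ and collapsing countable elementary submodels. A witness to a $\Sigma_1$ formula in a transitive model is a true witness. So $b\prec a$ again implies $T_0+\theta(\underline b)<_\beta T_0+\theta(\underline a)$.
\end{proof}

\end{document}
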